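\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\calR}{\mathcal R}
\newcommand{\calO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

\title[Normality and the number of generators]{Normality of Ideals and Modules with a Bounded Number of Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an integrally closed $\m$-primary ideal with $d+\delta$ minimal generators in a regular local ring of dimension $d$. Its Rees algebra is known to be a Cohen-Macaulay normal domain when $\delta\le 2$, but not in general. We prove that, for every $\delta$, the number of generators determines how many powers of $I$ decide its normality. First, a Cohen-Macaulay Rees algebra is normal if and only if the single power $I^{d!(\delta+1)}$ is integrally closed. Linear growth in $\delta$ is optimal in each dimension $d\ge3$. Second, with no assumption on the Rees algebra, its normalization is generated in degrees bounded by an explicit function of $d$ and $\delta$, and of $\delta$ alone if the ring is unramified. The bounds hold in every characteristic and involve neither the multiplicity nor the colength of $I$. We extend the second result to pseudo-rational rings and to integrally closed modules of finite colength.
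\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the extent to which the number of generators of an integrally closed ideal controls the integral closures of its powers. Let $(R,\m)$ be a regular local ring of dimension $d\ge2$ and $I$ an $\m$-primary ideal. We write $\ol I$ for the integral closure of $I$, and we call $I$ {\em normal} if $I^n=\ol{I^n}$ for all $n$. This means that the {\em Rees algebra} and its normalization,
\[
\calR(I)=\bigoplus_{n\ge0}I^nt^n
\qquad\text{and}\qquad
\ol{\calR(I)}=\bigoplus_{n\ge0}\ol{I^n}\,t^n ,
\]
are equal. The symbols $\mu(-)$, $\ell(-)$ and $e(-)$ denote the minimal number of generators, the length and the multiplicity. The {\em deviation} of $I$ is $\delta=\mu(I)-d$.

\medskip

For $d=2$, the theorems of Zariski (\cite[Appendix 5]{ZS}) and of Lipman and Teissier (\cite{LT}) show that every integrally closed ideal has a Cohen-Macaulay normal Rees algebra. In higher dimensions this conclusion has been obtained for integrally closed $\m$-primary ideals of small deviation: by Goto for $\delta=0$ (\cite{G}), by Ciuperc\u{a} for $\delta=1$ (\cite{C}), and by Endo, Goto, Hong and Ulrich for $\delta\le2$, and for $\delta=3$ when $I$ is homogeneous in characteristic zero (\cite{EGHU}). Ataka and Matsuoka reached $\delta\le4$ for monomial ideals (\cite{AM}), and Matsuoka treated some weighted homogeneous families (\cite{Ma}). This sequence of results cannot continue, because $\ol{(X^7,Y^3,Z^2)}$ has deviation five and is not normal.

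\medskip

For larger deviation, the natural substitute is a finite test. Reid, Roberts and Vitulli proved that a monomial ideal in $d$ variables is normal once its first $d-1$ powers are integrally closed (\cite[Proposition 3.1]{RRV}). This test is used in both \cite{EGHU} and \cite{AM}, and Matsuoka points out in \cite{Ma} that it is unavailable for non-monomial ideals. The degrees of the generators of $\ol{\calR(I)}$ were studied by Polini, Ulrich, Vasconcelos and Villarreal, who bound them when $\ol{\calR(I)}$ is Cohen-Macaulay (\cite{PUVV}). Other effective results on normalizations depend on $e(I)$ (\cite{PUV}) or on the degrees of homogeneous generators (\cite{TZ}). These quantities are unbounded already for $\delta=0$.

\medskip

We show that a finite test exists for every deviation, and that its length is governed by the number of generators. Our first theorem characterizes the property considered in \cite{EGHU}.

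\medskip

\noindent{\bf Theorem~\ref{criterion}} {\it Let $(R,\m)$ be a regular local ring of dimension $d\ge2$ with infinite residue field, $I$ an integrally closed $\m$-primary ideal of deviation $\delta$, and $Q$ a minimal reduction of $I$. Then $\calR(I)$ is a Cohen-Macaulay normal domain if and only if the following hold.
\begin{itemize}
\item[(1)] $I^d=QI^{d-1}$, and $Q\cap I^n=QI^{n-1}$ for $2\le n\le d-1$.
\item[(2)] $I^n$ is integrally closed for some $n\ge d!(\delta+1)$.
\end{itemize}}

\medskip

Condition (1) is the classical criterion for Cohen-Macaulayness, so the content of the theorem lies in (2). The order of growth in (2) is optimal. For each $d\ge3$ and $g\ge1$, Example~\ref{sharp} gives a non-normal ideal of deviation $3g+4$ that satisfies (1) and whose first $g$ powers are integrally closed. Our second theorem assumes nothing about the Rees algebra. Recall that $R$ is {\em unramified} if it contains a field or if its residue characteristic does not lie in $\m^2$.

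\medskip

\noindent{\bf Theorem~\ref{main}} {\it Let $(R,\m)$ be a regular local ring of dimension $d\ge2$ and $I$ an integrally closed $\m$-primary ideal of deviation $\delta$. Put $N=(d!(\delta+1))^{2^{d-2}}$. Then
\[ \ol{I^{n+1}}=I\,\ol{I^n}\qquad\text{for all } n\ge N. \]
Hence $I$ is normal if its first $N$ powers are integrally closed, and $\ol{I^n}$ is a normal ideal for every $n\ge N$. If $R$ is unramified, then $d$ may be replaced by $\lfloor\sqrt{2\delta}\rfloor+2$ in the definition of $N$.}

\medskip

Thus one number, depending only on $\delta$, serves all integrally closed ideals of finite colength and deviation $\delta$ in all unramified regular local rings. A bound in terms of $\mu(I)$ also holds in all pseudo-rational local rings with infinite residue field (Corollary~\ref{singular}). In dimension two the proof gives the exponent $1$, and so it recovers the normality theorems of Zariski and Lipman (\cite{L}). We do not claim that $N$ has the optimal order of growth, and we do not determine the largest deviation for which normality is automatic.

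\medskip

Both proofs start from an inequality of Dao and Smirnov (\cite{DS}), according to which $\mu(I)$ bounds the multiplicity of $I$ modulo a general element $z\in\m$. Integral closure need not commute with reduction modulo $z$, so we reduce the blowup modulo $z$ rather than the ideal. For Theorem~\ref{main} we then use Mumford's regularity argument (\cite[Lecture 14]{M1}), which Rossi, Trung and Valla applied to tangent cones (\cite{RTV}), together with a vanishing theorem of Itoh (\cite{I}, \cite[Theorem 1.2]{HU}).

\medskip

Finally, let $E\subseteq R^e$ be a submodule of finite colength. Its Rees algebra $\calR(E)=\bigoplus E^n$ is the subalgebra of $R[t_1,\dots,t_e]$ generated by $E$, and we write $\bigoplus\ol{E^n}$ for its normalization. The module is {\em integrally closed} if $E=\ol E$, and its {\em deviation} is $\mu(E)-d-e+1$.

\medskip

\noindent{\bf Theorem~\ref{modules}} {\it Let $(R,\m)$ be a regular local ring of dimension $d\ge2$ and $E\subsetneq R^e$ an integrally closed submodule of finite colength and deviation $\delta$. There is an integer $N$, depending only on $\mu(E)$, such that $\ol{E^{n+1}}=E\,\ol{E^n}$ for all $n\ge N$. If $R$ is unramified, then $N$ can be chosen to depend only on $\delta$.}

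\section{Testing Cohen-Macaulay normality on one power}

Let $(R,\m)$ be a Noetherian local ring of dimension $d\ge2$. For an $\m$-primary ideal $I$ and a nonzerodivisor $z\in\m$, put
\[ \eps(I,z)=e\big(I(R/zR)\big). \]
This number depends only on $\ol I$ and $z$. If $R$ is a domain, $R/\m$ is infinite, and $I$ is integrally closed with $\mu(I)=d+\delta$, then by \cite[Theorem 3.1]{DS} a general element $z\in\m$ satisfies
\begin{equation}\label{lech}
\eps(I,z)\le (d-1)!\,e(R)\,(\delta+1).
\end{equation}
We also recall the theorem of Rees that $\ol{\calR(I)}$ is a finite $\calR(I)$-module if $R$ is analytically unramified (\cite[Corollary 9.2.1]{SH}).

The following lemma produces elements of small degree in the generic socles of $\calR(I)/z\calR(I)$.

\begin{lem}\label{socle}
Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d\ge2$, $I$ an $\m$-primary ideal, and $z\in\m$ a nonzerodivisor. Put
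\[ \eps=\eps(I,z),\qquad \calR=\calR(I),\qquad H=\calR\cap zR[t],\qquad L=H/z\calR, \]
and let $T$ be the largest submodule of $L$ of dimension less than $d$. If $P\supseteq\m\calR$ is a prime ideal with $\dim\calR/P=d$, then $[T:_LP]_n\ne T_n$ for all $n\ge d\eps$.
\end{lem}

\begin{proof}
The prime $P$ is minimal over $\m\calR$, hence homogeneous. We have $L_n\cong(I^n:z)/I^n$. The kernel and the cokernel of multiplication by $z$ on $R/I^n$ have the same length, so
\[ \ell(L_n)=\ell\big(R/(I^n+zR)\big). \]
Therefore the finitely generated graded $\calR$-module $L$ is annihilated by a power of $\m$, and it has dimension $d$ and multiplicity $\eps$.

\medskip

\noindent We first reduce to the case where $k=R/\m$ is algebraically closed. Choose a flat local homomorphism to a Noetherian local ring $R^*$ with maximal ideal $\m R^*$ and residue field $\ol k$ (\cite[$0_{\rm III}$, 10.3.1]{EGA}), and write $*$ for base change. The hypotheses, $\eps$ and the formation of $L$ are preserved. If $\p$ is an associated prime of $L/T$, then all associated primes of $(\calR/\p)^*=(\calR/\p)\otimes_k\ol k$ have dimension $d$. Hence $T^*$ is the largest submodule of $L^*$ of dimension less than $d$. For a minimal prime $P'$ of $P\calR^*$ we have $T^*:_{L^*}P'\subseteq(T:_LP)^*$. So the assertion for $P'$ implies the assertion for $P$, and we may assume that $k=\ol k$.

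\medskip

\noindent Next, put $n_0=(d-1)(\eps-1)+1$. We claim that there is an element $h\in H_{n_0}\setminus P$. Let $R'=R/zR$ and $I'=IR'$, and let $Q'=(b_1,\dots,b_{d-1})$ be a minimal reduction of $I'$. For every $n$,
\[
\mu(I'^n)\le\ell\big((I'^{n+1}:b_1)/I'^{n+1}\big)=\ell\big(R'/(I'^{n+1},b_1)\big)
\le\ell\big(R'/(Q'^{n+1},b_1)\big)=\eps\binom{n+d-2}{d-2}.
\]
If $H_n\subseteq P$, then $[\calR/P]_n$ is a homomorphic image of $I'^n/\m I'^n$, because $\calR/H=\calR(I')$. Since $\calR/P$ contains a polynomial ring in $d$ linear forms, this gives $\binom{n+d-1}{d-1}\le\eps\binom{n+d-2}{d-2}$, that is, $n<n_0$. The claim follows. In particular, $L_P=\calR_P/z\calR_P\neq0$.

\medskip

\noindent Let $P=P_1,P_2,\dots,P_s$ be the primes of dimension $d$ in the support of $L$. Put $\ell_i=\ell(L_{P_i})$ and $e_i=e(\calR/P_i)$, so that $\eps=\sum\ell_ie_i$. A projective variety of degree $e_i$ over $k$ is cut out by forms of degree at most $e_i$, set-theoretically everywhere and scheme-theoretically at its smooth points (\cite[proof of Theorem 1]{M2}). We apply this to the varieties $\Proj\calR/P_i$. It shows that $P\calR_P$ is generated by $\m$ and by homogeneous elements of $P$ of degree at most $e_1$, and that for each $i\ge2$ there is a homogeneous element $f_i\in P_i\setminus P$ of degree at most $e_i$.

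Let $c$ be the largest integer with $P^cL_P\ne0$, so that $0\le c\le\ell_1-1$. Some product $g$ of $c$ of the above generators of $P\calR_P$ does not lie in $z\calR_P$. The element
\[ u=g\,f_2^{\ell_2}\cdots f_s^{\ell_s}\,h\ \in H \]
is homogeneous of degree at most $\eps-1+n_0\le d\eps$. Its image in $L_P$ is nonzero and is annihilated by $P$, and its image in $L_{P_i}$ is zero for $i\ge2$. Thus its class in $L$ lies in $(T:_LP)\setminus T$. The same is true of $y^au$ for every $a\ge0$, where $y\in\calR_1\setminus P$.
\end{proof}

\begin{thm}\label{R1}
Let $(R,\m)$ be an analytically unramified Cohen-Macaulay normal local domain of dimension $d\ge2$, $I$ an $\m$-primary ideal, and $0\ne z\in\m$. If $I^n$ is integrally closed for some $n\ge d\,\eps(I,z)$, then $\calR(I)$ satisfies Serre's condition $(R_1)$.
\end{thm}

\begin{proof}
We use the notation of Lemma~\ref{socle}. If a prime $\p$ of $\calR$ does not contain $\m$, then $\calR_\p$ is a localization of the normal domain $R[t]$. If $\p$ has height one and contains $\m$, then $\dim\calR/\p=d$, since $R$ is universally catenary. In that case $T_\p=0$.

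\medskip

\noindent Suppose that $P$ is a prime of height one such that $\calR_P$ is not regular. Then $P\supseteq\m\calR$. By Lemma~\ref{socle} there is an element $u\in H_n$ whose class lies in $(T:_LP)\setminus T$. Put $w=u/z\in Rt^n$. Then $w\notin\calR$, and $wP\subseteq\calR_\p$ for every prime $\p$ of height one. In particular, $w\in\calR_\p$ if $\p\ne P$. Since $P\calR_P$ is not principal, the ideal $wP\calR_P$ of $\calR_P$ is proper. Hence $wP\calR_P\subseteq P\calR_P$, and $w$ is integral over $\calR_P$.

By the dimension formula, every height one prime of $\ol\calR$ contracts to a height one prime of $\calR$. It follows that $w\in\ol\calR$. Thus $\ol{I^n}\ne I^n$, which is a contradiction.
\end{proof}

\begin{thm}\label{criterion}
Let $(R,\m)$ be a regular local ring of dimension $d\ge2$ with infinite residue field, $I$ an integrally closed $\m$-primary ideal of deviation $\delta$, and $Q$ a minimal reduction of $I$. Then $\calR(I)$ is a Cohen-Macaulay normal domain if and only if the following hold.
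\begin{itemize}
\item[(1)] $I^d=QI^{d-1}$, and $Q\cap I^n=QI^{n-1}$ for $2\le n\le d-1$.
\item[(2)] $I^n$ is integrally closed for some $n\ge d!(\delta+1)$.
\end{itemize}
\end{thm}

\begin{proof}
By \cite{GS}, the ring $\calR(I)$ is Cohen-Macaulay if and only if the associated graded ring of $I$ is Cohen-Macaulay and $I^d=QI^{d-1}$. By \cite[Corollary 2.7]{VV}, this is equivalent to (1). Normality implies (2). Conversely, (2) implies that $\calR(I)$ satisfies $(R_1)$, by Theorem~\ref{R1} and \eqref{lech}. Serre's criterion completes the proof.
\end{proof}

The same proof applies to every analytically unramified Cohen-Macaulay normal local domain with infinite residue field, with the bound $d!\,e(R)(\delta+1)$ in (2).

\medskip

We record the effect of adjoining variables. Let $R_1$ be a regular local ring, $I_1$ an ideal primary to its maximal ideal, $R=R_1[\![y_1,\dots,y_c]\!]$, and $I=I_1R+(y)$, where $(y)=(y_1,\dots,y_c)$. Then $I$ and $I_1$ have the same deviation, and
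\begin{equation}\label{adjoin}
\ol{I^n}=\sum_{i=0}^n(y)^i\,\ol{I_1^{\,n-i}}\,R .
\end{equation}
Indeed, integral closure of ideals of finite colength commutes with localization and completion, so we may work in $R_1[y]$. There the extended Rees algebra of $I$ is the polynomial ring in $y_1t,\dots,y_ct$ over that of $I_1$, and normalization commutes with polynomial extensions.

\medskip

The next example is modelled on the hyperelliptic surface singularities with large normal reduction number studied by Okuma, Watanabe and Yoshida (see the survey \cite{O}).

\begin{ex}\label{sharp}
Let $k$ be an infinite field, $R=k[\![X,Y,Z]\!]$, and $g\ge1$. Let $f=l_1\cdots l_{2g+1}$ be a product of pairwise non-proportional linear forms in $Y,Z$. Put
\[
\n=(Y,Z),\qquad J=f\n+\n^{2g+3},\qquad K=\n^{g+2},\qquad I=(X^2)+XK+J .
\]
Then $\mu(I)=1+(g+3)+(2g+3)$, so $\delta=3g+4$. We show that $I,\dots,I^g$ are integrally closed, that $I^{g+1}$ is not, and that $\calR(I)$ is Cohen-Macaulay.

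\medskip

\noindent Let $v_0$ be the monomial valuation giving $X,Y,Z$ the weights $g+1,1,1$. For $i\geq 1$, let $v_i$ be the monomial valuation giving the weight $g+\frac32$ to $X$, the weight $2$ to $l_i$, and the weight $1$ to a second linear form in $Y,Z$. Then $v_0(I)=2g+2$ and $v_i(I)=2g+3$. Let $n\le g$. The ideal $\ol{I^n}$ is generated by elements $X^ah$, where $h$ is a nonzero form in $Y,Z$, say of degree $c$. The valuations give
\[
j:=a(g+1)+c-n(2g+2)\ge0
\qquad\text{and}\qquad
\operatorname{ord}_{l_i}h\ge n-j-\tfrac a2\quad\text{for all } i .
\]
We claim that these inequalities imply $X^ah\in I^n$. They do not change if $(a,n)$ is replaced by $(a-2,n-1)$, so we may assume that $a\le1$ and $1\le n\le g$. Then $f^b$ divides $h$, where $b=\max\{n-j,0\}$. If $a=0$, then $c\ge b(2g+2)+(n-b)(2g+3)$, and hence $h\in J^n$. Let $a=1$. If $j=0$, then $n(2g+1)\le c=n(2g+2)-g-1$, which contradicts $n\le g$. Thus $j\ge1$ and $b\le n-1$. Now
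\[ c\ge b(2g+2)+(n-b-1)(2g+3)+g+2, \]
and hence $h\in KJ^{n-1}$. This proves the claim.

\medskip

\noindent The element $\xi=Xf^{g+1}$ lies in $\ol{I^{g+1}}$, because $\xi^2\in X^2(f\n)^{2g+1}$. It has $v_0$-weight $(g+1)(2g+2)$. Every weighted form of this weight in $I^{g+1}$ is a polynomial in $X^2,Yf,Zf$, and so is even in $X$. Hence $\xi\notin I^{g+1}$.

\medskip

\noindent The ideal $J\cap k[\![Y,Z]\!]=I\cap k[\![Y,Z]\!]$ is integrally closed, so $J^2=(p,q)J$ for some $p,q\in J$ by \cite[Proposition 5.5]{LT}. Put $Q=(X^2,p,q)$. Since $K^2\subseteq J$, we have
\[ I^3=X^2I^2+XKJ^2+J^3=QI^2. \]
Moreover, $Q\cap I^2=QI$, because $Q\cap\ol{Q^2}=Q\ol Q$ by the theorem of Huneke and Itoh (\cite[Theorem 1]{I}). Thus condition (1) of Theorem~\ref{criterion} holds, and $\calR(I)$ is Cohen-Macaulay.

\medskip

\noindent Adjoining variables preserves all of these properties, by \eqref{adjoin} and because it adjoins variables to the associated graded ring without changing the reduction number. So in every dimension $d\ge3$, a bound in Theorem~\ref{criterion}(2) or in Theorem~\ref{main} must be at least $(\delta-1)/3$ for $\delta=7,10,13,\dots$. Note also that $\ol{Q^{g+1}}\ne Q\,\ol{Q^g}$, although $\mu(Q)=3$. It is therefore essential to count the generators of an integrally closed ideal.
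\end{ex}

\section{The case where $\calR(I)$ need not be Cohen-Macaulay}

In this section, we bound the degrees of the generators of $\ol{\calR(I)}$. Until the end of the proof of Theorem~\ref{key}, let $(R,\m)$ be an analytically unramified Cohen-Macaulay normal local domain of dimension $d\ge2$. We fix a parameter ideal $Q=(q_1,\dots,q_d)$, an element $0\ne z\in\m$, and an integer $b\ge1$ such that
\begin{equation}\label{BS}
\ol{Q^{n+b}}\subseteq Q^n\qquad\text{for all } n\ge1 .
\end{equation}
Put $\eps=\eps(Q,z)$ and $X=\Proj\ol{\calR(Q)}$. The scheme $X$ is normal, $\calO(1)=Q\calO_X$ is ample and generated by $q_1t,\dots,q_dt$, and $H^0(X,\calO(n))=\ol{Q^n}$ for $n\ge0$.

Let $u=(u_{il})$ be a $d\times d$ matrix of indeterminates, and set
\[ R''=R[u]_{\m R[u]},\qquad a_i=\sum_{l=1}^du_{il}q_l . \]
Then $QR''=(a_1,\dots,a_d)$. For $1\le j\le d$, define
\[
A_j=R''/(a_{j+1},\dots,a_d),\qquad
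X_j=V(a_{j+1}t,\dots,a_dt)\subseteq X\times_RR'',\qquad
Y_j=V(z)\subseteq X_j .
\]
We will use the following properties.
\begin{itemize}
\item[(a)] The ring $A_j$ is Cohen-Macaulay of dimension $j$. The projective morphism $X_j\to\Spec A_j$ is an isomorphism over the punctured spectrum $U_j$. Hence the higher cohomology modules of coherent sheaves on $X_j$ have finite length. The scheme $X_j$ is covered by the $j$ affine open sets $D_+(a_1t),\dots,D_+(a_jt)$.
\item[(b)] The scheme $X_j$ is normal, $z$ is a nonzerodivisor on $X_j$, and $Z_j=V(Q)$ is an effective Cartier divisor with $\calO(-Z_j)=\calO(1)$ and complement $U_j$. For $j\ge2$, the section $a_jt$ is a nonzerodivisor on $Y_j$, with zero scheme $Y_{j-1}$.
\item[(c)] Every irreducible component of $Z_j$ has dimension at least $j-1$.
\end{itemize}
Property (a) is clear. For (b), let $C$ be the coordinate ring of $D_+(q_lt)\subseteq X$, which is a normal domain. On this chart, the equation $a_i/q_l=0$ expresses $u_{il}$ in terms of the other entries of the $i$th row of $u$. So the corresponding chart of $X_j$ is given by a localization of a polynomial ring over $C$. In this polynomial ring, $a_j/q_l$ is monic in $u_{jl}$, and it remains so modulo $z$. For (c), the dimension formula shows that all components of $Z_d$ have dimension $d-1$, and $Z_j$ is locally cut out of $Z_d$ by $d-j$ equations.

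\medskip

The first lemma is a form of Itoh's vanishing theorem (see \cite[Theorem 1.2]{HU}). We include a proof for the schemes at hand.

\begin{lem}\label{itoh}
For $j\ge2$, the restriction map $H^1(X_j,\calO)\to H^1(U_j,\calO)=H^2_\m(A_j)$ is injective. In particular, $H^1(X_j,\calO)=0$ for $j\ge3$.
\end{lem}

\begin{proof}
The inclusion $\iota:U_j\to X_j$ is affine, so it suffices to show that $\iota_*\calO_{U_j}/\calO_{X_j}$ has no nonzero global section. Such a section is given on an open cover by functions $f_\alpha$ with poles only along $Z_j$, whose differences $f_\alpha-f_\beta$ are regular. For a component $\Gamma$ of $Z_j$ with valuation $v_\Gamma$, the number
\[ \gamma_\Gamma=\max\{0,-v_\Gamma(f_\alpha)\}/v_\Gamma(Q) \]
is the same for all open sets of the cover that meet $\Gamma$. Let $\gamma$ be the largest of these numbers. Then $\gamma>0$, since $X_j$ is normal and the section is nonzero.

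Choose $r\geq 1$ such that $n=r\gamma$ is an integer. By normality, $f_\alpha^r$ is a local section of $\calO(nZ_j)$. Since $f_\alpha-f_\beta$ is regular,
\[ v_\Gamma(f_\alpha^r-f_\beta^r)\ge-(r-1)\gamma\,v_\Gamma(Q)>-n\,v_\Gamma(Q). \]
So, on a component $\Gamma$ with $\gamma_\Gamma=\gamma$, the $f_\alpha^r$ glue to a nonzero section of $\calO(nZ_j)|_\Gamma=\calO_\Gamma(-n)$. This is impossible, because $\Gamma$ is an integral projective variety of positive dimension and $\calO_\Gamma(1)$ is ample.
\end{proof}

For $i\ge1$, put $h^i_j(n)=\ell\big(H^i(Y_j,\calO(n))\big)$. The lengths of the cohomology modules of $X_j$ are not bounded in terms of $\eps$. The next lemma shows that this obstacle disappears modulo $z$.

\begin{lem}\label{lengths}
For all $n\ge0$, the following hold.
\begin{itemize}
\item[(1)] $h^1_2(n)\le(b-1)\eps$.
\item[(2)] $h^1_j(n)\le\sum_{i\ge1}h^1_{j-1}(i)$ for $3\le j\le d$.
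\end{itemize}
\end{lem}

\begin{proof}
By (b), there are exact sequences
\begin{gather}
0\to\calO_{X_j}(n)\xrightarrow{\ z\ }\calO_{X_j}(n)\to\calO_{Y_j}(n)\to0,\label{seqz}\\
0\to\calO_{Y_j}(n-1)\xrightarrow{\ a_jt\ }\calO_{Y_j}(n)\to\calO_{Y_{j-1}}(n)\to0.\label{seqa}
\end{gather}

\noindent(1) Since $Y_1$ is affine, \eqref{seqa} shows that $h^1_2(n)$ is nonincreasing. So let $n=0$. Put $M=H^1(X_2,\calO)$, which we view in $H^2_\m(A_2)$ by Lemma~\ref{itoh}. An element of $M$ is represented by a \v{C}ech cocycle $f/(a_1a_2)^r$, with $r$ large and $f\in\ol{Q^{2r}}R''$. By \eqref{BS},
\[ Q^{b-1}fA_2\subseteq Q^{2r-1}A_2=(a_1,a_2)^{2r-1}A_2\subseteq(a_1^r,a_2^r)A_2 . \]
Hence $Q^{b-1}M=0$. If $b=1$, then $M=0$.

The $d-1$ generic elements $a_2,\dots,a_d$ generate a reduction of $Q(R''/zR'')$. So $z,a_2$ is a system of parameters of $A_2$, and $\ell(A_2/(z,a_2))=\eps$. In a Cohen-Macaulay local ring $A$, the submodule of the top local cohomology module annihilated by a parameter ideal $\mathfrak q$ is isomorphic to $A/\mathfrak q$. Since $H^2(X_2,\calO)=0$, the sequence \eqref{seqz} now gives
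\[
h^1_2(0)=\ell(M/zM)=\ell(0:_Mz)\le\ell\big(A_2/(z,a_2^{b-1})\big)=(b-1)\eps .
\]

\noindent(2) Put $M=H^2(X_j,\calO)$. By \eqref{seqz} and Lemma~\ref{itoh}, we have $H^1(Y_j,\calO)\cong0:_Mz$, while $M/zM$ embeds in $H^2(Y_j,\calO)$. As $M$ has finite length, it follows that
\[ h^1_j(0)\le h^2_j(0). \]
Consider the following exact sequence, which comes from \eqref{seqa}:
\begin{multline*}
H^1(Y_j,\calO(i-1))\to H^1(Y_j,\calO(i))\xrightarrow{\ \alpha_i\ }H^1(Y_{j-1},\calO(i))\\
\xrightarrow{\ \beta_i\ }H^2(Y_j,\calO(i-1))\to H^2(Y_j,\calO(i)).
\end{multline*}
Together with Serre vanishing, it yields
\[
h^1_j(n)\le h^1_j(0)+\sum_{i\ge1}\ell(\im\alpha_i)
\qquad\text{and}\qquad
h^2_j(0)\le\sum_{i\ge1}\ell(\im\beta_i).
\]
The assertion follows, since $\ell(\im\alpha_i)+\ell(\im\beta_i)=h^1_{j-1}(i)$.
\end{proof}

We call a closed subscheme $W\subseteq X_d$ {\em $r$-regular} if $H^i(W,\calO(n))=0$ whenever $i\ge1$ and $n\ge r-i$. In that case, the Koszul complex of $q_1t,\dots,q_dt$, which is exact on $W$, shows that
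\begin{equation}\label{koszul}
H^0(W,\calO(n+1))=\sum_{l=1}^d q_lt\cdot H^0(W,\calO(n))\qquad\text{for } n\ge r .
\end{equation}
The following argument is due to Mumford (\cite[Lecture 14]{M1}).

\begin{lem}\label{mumford}
Let $j\ge2$. If $Y_{j-1}$ is $r$-regular, then $Y_j$ is $(r+h^1_j(r-1))$-regular.
\end{lem}

\begin{proof}
By \eqref{seqa} and Serre vanishing, $h^i_j(n)=0$ for $i\ge2$ and $n\ge r-i$. For $n\ge r$, the map $H^1(Y_j,\calO(n-1))\to H^1(Y_j,\calO(n))$ is surjective. Suppose that it is also injective for some $n\ge r$. Then $H^0(Y_j,\calO(n))\to H^0(Y_{j-1},\calO(n))$ is surjective. By \eqref{koszul} for $Y_{j-1}$, it stays surjective in all higher degrees. So all subsequent maps on $H^1$ are injective, which forces $h^1_j(n-1)=0$. Thus, from $n=r-1$ on, $h^1_j(n)$ decreases strictly until it vanishes.
\end{proof}

\begin{thm}\label{key}
Let $R$, $Q$, $z$ and $b$ be as above. Then
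\[ \ol{Q^{n+1}}=Q\,\ol{Q^n}\qquad\text{for all } n\ge\big((b-1)\,\eps(Q,z)+1\big)^{2^{d-2}}. \]
\end{thm}

\begin{proof}
Put $\rho_j=((b-1)\eps+1)^{2^{j-2}}$. We prove by induction on $j\ge2$ that $Y_j$ is $\rho_j$-regular and that $h^1_j(n)\le\rho_j-1$ for all $n\ge0$. The affine scheme $Y_1$ is $1$-regular, so the case $j=2$ follows from Lemmas~\ref{lengths}(1) and~\ref{mumford}.

\medskip

\noindent Let $j\ge3$ and $\rho=\rho_{j-1}$. By the induction hypothesis, the sum in Lemma~\ref{lengths}(2) has at most $\rho-1$ nonzero terms, each at most $\rho-1$. Hence $h^1_j(n)\le(\rho-1)^2\le\rho_j-1$ for $n\ge0$. Since $\rho+(\rho-1)^2\le\rho^2=\rho_j$, Lemma~\ref{mumford} shows that $Y_j$ is $\rho_j$-regular.

\medskip

\noindent By \eqref{seqz}, the module $H^i(X_d,\calO(n))\otimes_R R/zR$ embeds in $H^i(Y_d,\calO(n))$. So $X_d$ is $\rho_d$-regular by Nakayama's lemma. Now \eqref{koszul} gives $\ol{Q^{n+1}}R''=Q\,\ol{Q^n}R''$ for $n\ge\rho_d$, and this equality descends to $R$ by faithful flatness.
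\end{proof}

By the Brian\c{c}on-Skoda theorem of Lipman and Teissier (\cite[Theorem 2.1]{LT}), the inclusions \eqref{BS} hold with $b=d-1$ if $R$ is pseudo-rational, and in particular if $R$ is regular. For $d=2$, the bound in Theorem~\ref{key} is then equal to $1$.

\begin{thm}\label{main}
Let $(R,\m)$ be a regular local ring of dimension $d\ge2$ and $I$ an integrally closed $\m$-primary ideal of deviation $\delta$. Put $N=(d!(\delta+1))^{2^{d-2}}$. Then
\[ \ol{I^{n+1}}=I\,\ol{I^n}\qquad\text{for all } n\ge N. \]
Hence $I$ is normal if its first $N$ powers are integrally closed, and $\ol{I^n}$ is a normal ideal for every $n\ge N$. If $R$ is unramified, then $d$ may be replaced by $\lfloor\sqrt{2\delta}\rfloor+2$ in the definition of $N$.
\end{thm}

\begin{proof}
Integral closures of $\m$-primary ideals commute with the extension $R\to R[x]_{\m R[x]}$ and with completion. So we may assume that $R$ is complete and has infinite residue field. Let $Q$ be a minimal reduction of $I$, and choose $z$ as in \eqref{lech}. Then $(d-2)\eps(Q,z)+1\le d!(\delta+1)$, and the displayed equality follows from Theorem~\ref{key} with $b=d-1$. It implies the test for normality. For $n\ge N$ and $r\ge1$, it also gives $\ol{I^{nr}}=I^{n(r-1)}\ol{I^n}\subseteq(\ol{I^n})^r$, so $\ol{I^n}$ is normal.

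\medskip

\noindent Assume that $R$ is unramified and that $d>d_0:=\lfloor\sqrt{2\delta}\rfloor+2$. Let $v$ be the embedding dimension of $R/I$. Integrally closed $\m$-primary ideals are $\m$-full, so no larger ideal needs more generators (\cite[Theorem 2.4]{G}, \cite[Theorem 3]{W}; see also Lemma~\ref{full}). Thus
\[ d+\delta\ge\mu(I+\m^2)=d-v+\binom{v+1}2 . \]
This says that $\binom v2\le\delta$, and hence $v+1\le d_0$. Let $p$ be the characteristic of $R/\m$. The image of $I$ in $\m/(\m^2+pR)$ has dimension at least $d-v-1\ge d-d_0$. By Cohen's structure theorem, we can therefore write $R=R_1[\![y_1,\dots,y_{d-d_0}]\!]$, where $R_1$ is regular of dimension $d_0$ and all $y_i$ lie in $I$. The ideal $I_1=I\cap R_1$ is integrally closed of deviation $\delta$, and $I=I_1R+(y)$. By \eqref{adjoin}, we have $\ol{I^{n+1}}=\ol{I_1^{\,n+1}}R+(y)\ol{I^n}$. So it suffices to apply the first part of the proof to $I_1$.
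\end{proof}

\begin{cor}\label{singular}
Let $(R,\m)$ be a Cohen-Macaulay normal local domain of dimension $d\ge2$ with infinite residue field, and let $I$ be an integrally closed $\m$-primary ideal. Then $\ol{I^{n+1}}=I\,\ol{I^n}$ for all $n\ge N$, where
\begin{itemize}
\item[(1)] $N$ depends only on $R$ and $\mu(I)$ if $R$ is excellent, and
\item[(2)] $N$ depends only on $\mu(I)$ if $R$ is pseudo-rational.
\end{itemize}
\end{cor}

\begin{proof}
In both cases $R$ is analytically unramified, and $d\le\mu(I)$. By Theorem~\ref{key} and \eqref{lech}, it suffices to bound $b$ and $e(R)$. In case (1), one integer $b$ serves all ideals of $R$, by Huneke's uniform Brian\c{c}on-Skoda theorem (\cite[Theorem 4.13]{H}). In case (2), we take $b=d-1$ and bound $e(R)$ as in \cite{HW}. A minimal reduction $Q_0$ of $\m$ contains $\m^d$, and $\mu(\m)\le\mu(I)$ because $I$ is $\m$-full. Hence $e(R)=\ell(R/Q_0)\le\binom{\mu(I)-1}{d-1}$.
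\end{proof}

\section{The normalization of the Rees algebra of a module}

Let $(R,\m)$ be a regular local ring of dimension $d\ge2$. Put $S=R[t_1,\dots,t_e]$, with its standard grading, and $F=S_1$. Let $E\subsetneq F$ be an integrally closed submodule of finite colength and deviation $\delta$. For $d=2$, the Rees algebra $\calR(E)$ is always normal (\cite{K}).

In \cite[Section 4]{EGHU}, modules are compared with ideals by means of generic Bourbaki ideals. We cannot follow this route, because these ideals need not have finite colength. For $E=\m\oplus\m$ and $d\ge3$, one obtains the ideal $\m\cdot(l_1,l_2)$ of height two, where $l_1,l_2$ are generic elements of $\m$. Instead, we recover $\calR(E)$ from the powers of an ideal of $S$. We begin with the module version of the $\m$-fullness of integrally closed ideals (\cite{G}, \cite{W}).

\begin{lem}\label{full}
Assume that $R/\m$ is infinite. Then $\mu(M)\le\mu(E)$ for every module $M$ with $E\subseteq M\subseteq F$. Moreover, there is an element $z\in\m\setminus\m^2$ such that $\ell(F/(E+zF))\le\delta+1$.
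\end{lem}

\begin{proof}
Let $v_1,\dots,v_s$ be the valuations of the height one primes of the Krull domain $\ol{\calR(E)}$ that contain $\m$. The localization at any other height one prime contains $S$. So an element $f\in F$ lies in $\ol E=E$ if and only if $v_i(f)\ge0$ for all $i$. Choose $z\in\m\setminus\m^2$ with $v_i(z)=v_i(\m)$ for all $i$. Then $\m E:_Fz=E$. Therefore
\begin{align*}
\mu(M)&\le\ell\big((\m M:_Fz)/\m M\big)=\ell\big(F/(\m M+zF)\big)\\
&\le\ell\big(F/(\m E+zF)\big)=\ell\big((\m E:_Fz)/\m E\big)=\mu(E).
\end{align*}
Let $E'$ be the image of $E$ in $F'=F/zF$. The last line shows that $\mu(E)=\ell(F'/E')+\mu(E')$. The ideal of maximal minors of a matrix presenting $F'/E'$ has height $d-1$ in $R/zR$. So $\mu(E')\ge d+e-2$, and hence $\ell(F'/E')\le\delta+1$.
\end{proof}

\begin{thm}\label{modules}
Let $(R,\m)$ be a regular local ring of dimension $d\ge2$ and $E\subsetneq R^e$ an integrally closed submodule of finite colength and deviation $\delta$. There is an integer $N$, depending only on $\mu(E)$, such that $\ol{E^{n+1}}=E\,\ol{E^n}$ for all $n\ge N$. If $R$ is unramified, then $N$ can be chosen to depend only on $\delta$.
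\end{thm}

\begin{proof}
We may assume that $R/\m$ is infinite. Put
\[ D=d+e\qquad\text{and}\qquad\rho=(2\delta+2)^{D\,2^{D-1}}. \]
We show that $N=2\rho$ has the required property. Since $\delta\geq0$ and $D+\delta=\mu(E)+1$, this proves the first assertion.

\medskip

\noindent Let $\fb=E:_RF$, and consider the homogeneous $S$-ideal
\[ J=\fb^2S+ES+S_2S, \]
which is primary to $\mathfrak N=\m S+S_1S$. The component $[J^n]_n$ is the sum of the modules $\fb^{2i}E^jS_{i+k}$ with $i+j+k=n$ and $i\ge k$. As $\fb S_1\subseteq E$, it follows that $[J^n]_n=E^n$. Taking homogeneous components in equations of integral dependence, we obtain
\[ [\ol{J^n}]_n=\ol{E^n}\qquad\text{for all } n . \]

\noindent Choose $z$ as in Lemma~\ref{full}, and use primes for images modulo $z$. Put $\lambda=\ell(F'/E')$. The ideal $\fb$ contains the zeroth Fitting ideal of $F/E$. Hence $\fb'$ contains that of $F'/E'$, which contains $\m'^\lambda$. It follows that $J'\supseteq\mathfrak N'^{2\lambda}$, and so
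\[ \eps(JS_{\mathfrak N},z)\le(2\lambda)^{D-1}\le(2\delta+2)^{D-1}. \]
We apply Theorem~\ref{key} to a minimal reduction of $JS_{\mathfrak N}$ in the $D$-dimensional regular local ring $S_{\mathfrak N}$, with $b=D-1$. Since $(D-2)(2\delta+2)^{D-1}+1\le(2\delta+2)^{2D}$, we get
\[ \ol{J^n}=J^{n-\rho}\,\ol{J^\rho}\qquad\text{for all } n\ge\rho . \]

\noindent Let $n>2\rho$. The ideal $\ol{J^\rho}$ contains $S_{2\rho}$, so it is generated in degrees at most $2\rho$. Hence $\ol{E^n}$ is the sum of the modules
\[
[\ol{J^\rho}]_a\cdot(\fb^2)^i\,E^j\,(S_2)^k\,S_c,
\qquad a\le2\rho,\quad i+j+k=n-\rho,\quad a+j+2k+c=n .
\]
Suppose that $j=0$. If $i=0$, then $2(n-\rho)=2k\le n$. If $k=c=0$, then $n=a$. Both conclusions contradict $n>2\rho$. So each of these modules has a factor $E$, a factor $\fb^2S_1\subseteq E$, or a factor $\fb^2S_2\subseteq E^2$. The product of the remaining factors lies in $[\ol{J^{n-1}}]_{n-1}$ in the first two cases, and in $[\ol{J^{n-2}}]_{n-2}$ in the third. Therefore $\ol{E^n}=E\,\ol{E^{n-1}}$.

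\medskip

\noindent Finally, let $R$ be unramified. If $E\not\subseteq\m F$, then $E=E_1\oplus Rt_e$ after a change of basis. Here $E_1$ is integrally closed of deviation $\delta$, and $\ol{\calR(E)}=\ol{\calR(E_1)}[t_e]$. So we may assume that $E\subseteq\m F$. If $e=1$, then Theorem~\ref{main} applies. If $e\ge2$, then $\mu(E)\ge\mu(\m F)=de$ by Lemma~\ref{full}. Thus $\delta\ge(d-1)(e-1)\ge D-3$, and $\rho$ is bounded in terms of $\delta$.
\end{proof}

Applying the theorem to a direct sum, we obtain a finite test for the conclusion of Zariski's product theorem.

\begin{cor}
Let $I_1,\dots,I_e$ be integrally closed $\m$-primary ideals of a regular local ring of dimension at least two. There is an integer $N$, depending only on $\sum\mu(I_i)$, with the following property. If $I_1^{n_1}\cdots I_e^{n_e}$ is integrally closed whenever $\sum n_i\le N$, then it is integrally closed for all $n_1,\dots,n_e$.
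\end{cor}

\begin{proof}
For $E=I_1\oplus\dots\oplus I_e$, the module $\ol{E^n}$ is the direct sum of the ideals $\ol{I_1^{n_1}\cdots I_e^{n_e}}$ with $\sum n_i=n$.
\end{proof}

\begin{ex}
Let $R=k[\![X,Y,Z]\!]$, $I_1=(Z,X^2,XY^2,Y^3)$ and $I_2=(Z,Y^2,X^2Y,X^3)$. Both ideals are integrally closed of deviation one, and hence normal. The monomial $XYZ$ is not in $I_1I_2$, but its square $(ZY^2)(X^2Z)$ is in $(I_1I_2)^2$. So $E=I_1\oplus I_2$ is an integrally closed module of deviation four whose Rees algebra is not normal. In particular, the theorem of Ataka and Matsuoka on monomial ideals of deviation four does not carry over to modules.
\end{ex}

\end{document}
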